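\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\grad}{grad}

\title{Limiting Carleman Weights and Their Level Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the limiting Carleman weights of $\R^n$, $n\geq 3$, form six families and three conformal orbits. For any such weight $\varphi$ we find a constant $\kappa$ such that $f(\varphi)/|\nabla\varphi|$ is a polynomial of degree at most two whenever $\ddot f+\kappa f=0$. The weight is read off from the quotient of two of these polynomials. The proof uses neither the classification of conformal Killing fields nor Liouville's theorem.
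\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Limiting Carleman weights were introduced by Kenig, Sj\"ostrand and Uhlmann \cite{KSU} as phases for complex geometrical optics solutions in the Calder\'on problem. Dos Santos Ferreira, Kenig, Salo and Uhlmann \cite{DKSU} extended the notion to Riemannian manifolds. They showed that a weight exists locally exactly when the metric is conformal to a product with a line.

Let $(M,g)$ have dimension $n\geq3$. A smooth real function $\varphi$ without critical points is a \emph{limiting Carleman weight} (LCW) if the real and imaginary parts of the symbol $|\xi|^2-|d\varphi|^2+2i\,g(\xi,d\varphi)$ have zero Poisson bracket wherever the symbol vanishes. Written out \cite[Section 2]{DKSU}, with $\nu=\nabla\varphi/|\nabla\varphi|$, the condition is
\begin{equation}\label{eq:lcw}
D^2\varphi(\xi,\xi)+D^2\varphi(\nu,\nu)=0\qquad\text{for all unit vectors }\xi\perp\nu .
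\end{equation}
A conformal change of metric multiplies the symbol by a positive function, so it does not affect the definition. Consequently $a\,\varphi\circ F+b$ is an LCW whenever $\varphi$ is one, $F$ is conformal, and $a\neq0$ and $b$ are constants.

\subsection{LCWs in Euclidean space}
Our purpose is to simplify the proof of the following two statements of Angulo, Faraco, Guijarro and Salo \cite[Theorems 1.1 and 1.2]{AFGS}. The first goes back, in local form, to \cite{DKSU}.

\begin{thm}\label{thm:six}
Let $\varphi$ be an LCW on a connected open set $\Omega\subset\R^n$, $n\geq3$. There are $a\neq0$, $b\in\R$ and $x_0\in\R^n$ with $\varphi(x)=a\psi(x-x_0)+b$, where $\psi$ and its field $X=|\nabla\psi|^{-2}\nabla\psi$ appear in the list
\[
\begin{array}{ll}
\psi_1=\gamma\cdot x, & X=\gamma,\\[6pt]
\psi_2=\log|x|, & X=x,\\[6pt]
\psi_3=\arctan\dfrac{\gamma\cdot x}{\sigma\cdot x}, & X=(\sigma\cdot x)\gamma-(\gamma\cdot x)\sigma,\\[10pt]
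\psi_4=-2\,\dfrac{\gamma\cdot x}{|x|^2}, & X=(\gamma\cdot x)x-\frac12|x|^2\gamma,\\[10pt]
\psi_5=\dfrac1{\sqrt s}\arctan\dfrac{-2\sqrt s\,\gamma\cdot x}{|x|^2-s}, & X=(\gamma\cdot x)x-\frac12(|x|^2-s)\gamma,\\[12pt]
\psi_6=\dfrac1{\sqrt s}\arctanh\dfrac{-2\sqrt s\,\gamma\cdot x}{|x|^2+s},\quad & X=(\gamma\cdot x)x-\frac12(|x|^2+s)\gamma .
\end{array}
\]
Here $\gamma,\sigma$ are orthonormal and $s>0$. Conversely, each $\psi_j$ is an LCW and each $X$ is a conformal Killing field.
\end{thm}

Throughout, $\arctan(A/B)$ stands for a continuous branch of $\arg(B+iA)$. This reading is needed because $\Omega$ may wind around the set $A=B=0$.

\begin{thm}\label{thm:three}
Fix $\gamma=e_1$, $\sigma=e_2$ and $s=1$. Let $\varphi$ be an LCW on a connected open subset of $\R^n$, $n\geq3$.
\begin{enumerate}
\item[(a)] For exactly one $j\in\{1,2,3\}$ one can write $\varphi=a\,\psi_j\circ F+b$, with $a\neq0$, $b\in\R$ and $F$ a conformal transformation of $\R^n\cup\{\infty\}$.
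\item[(b)] For exactly one $j\in\{1,\dots,6\}$ one can do so with $F$ a similarity.
\end{enumerate}
Thus, modulo $\psi\mapsto a\psi+b$, the LCWs form three orbits under the conformal group and six under its affine subgroup.
\end{thm}

We know of two earlier proofs of Theorem \ref{thm:six}. The one in \cite{AFGS} determines all conformal Killing fields, finds algebraic constraints on those that come from weights, and reduces their parameters to normal forms. The orbits are then separated by Liouville's theorem and the transformation rules for these parameters. None of these steps is needed here.

The proof in \cite[Section 3]{DKSU}, based on unpublished notes of Sj\"ostrand, is the closest to ours. We take from it the plan of showing that the level sets are spheres or hyperplanes and finding an ODE for their coefficients. The simplification lies in how the ODE is obtained and solved. The normalized equation $q$ of the level sphere through $x$ is the derivative, along $|\nabla\varphi|^{-2}\nabla\varphi$, of an equation $p$ of the point $x$ itself. The product rule then leads to $q''+\kappa q=0$ with $\kappa$ constant, for spheres and hyperplanes alike. The Wronskians of this equation give $\varphi$ on all of $\Omega$ at once.

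Two other ingredients are borrowed. The Lorentzian product on equations of spheres is classical M\"obius geometry \cite{HJ}. In that language $p$ is the isometric lift of the metric $|\nabla\varphi|^2dx^2$ to the light cone. Tojeiro \cite{To} used such lifts to classify conformal maps from Riemannian products to Euclidean space, and Step 1 in Section \ref{sec:spheres} is an elementary case of an argument in \cite[Section 4]{To}. Also, the inversions in Section \ref{sec:orbits} come from the remark that closes \cite[Section 4]{AFGS}. We prove everything that we use from these sources.

\subsection{LCWs on general manifolds}
As a complement, we give a brief and independent proof of the normal form \cite[Theorem 1.3]{AFGS}. We do not revisit the results of \cite{AFGS} that are specific to dimensions three and four.

\begin{thm}\label{thm:orth}
Let $\varphi_1,\dots,\varphi_m$ be LCWs on $(M,g)$ with pairwise orthogonal gradients. Near any point there are coordinates $(z_1,\dots,z_m,y)$, $y\in\R^{n-m}$, in which $z_j=\varphi_j$ and $g$ is conformal to
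\begin{equation}\label{eq:normal}
dz_1^2+\sum_{j=2}^m f_j(y)\,dz_j^2+\sum_{k,l}D_{kl}(y)\,dy_k\,dy_l .
\end{equation}
Conversely, for a metric conformal to \eqref{eq:normal}, the $z_j$ are LCWs with pairwise orthogonal gradients.
\end{thm}

Section \ref{sec:spheres} contains the main lemma. Theorems \ref{thm:six} and \ref{thm:three} are deduced in Sections \ref{sec:class} and \ref{sec:orbits}, and Section \ref{sec:orth} proves Theorem \ref{thm:orth}.

\section{Level spheres}\label{sec:spheres}

Let $V$ be the space of real polynomials $w(z)=\frac\mu2|z|^2+\beta\cdot z+c$ on $\R^n$, with the symmetric bilinear form determined by
\[
\ip ww=|\beta|^2-2\mu c .
\]
The right side equals $|\nabla w(x)|^2-2\mu w(x)$ for every $x$, so the form can be computed with any point as origin. If $\ip ww=0$, then $w$ is either constant or a multiple of some $|z-x_0|^2$.

\begin{lem}\label{lem:main}
Let $\varphi$ be an LCW on a connected open set $\Omega\subset\R^n$, $n\geq3$. There is a constant $\kappa$ such that, for every solution $f:\R\to\R$ of $\ddot f+\kappa f=0$, the function
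\[
w_f=f(\varphi)/|\nabla\varphi|
\]
is the restriction to $\Omega$ of an element of $V$. For two solutions $f,h$, the product $\ip{w_f}{w_h}$ equals the constant $\dot f\dot h+\kappa fh$.
\end{lem}

\begin{proof}
A prime will denote differentiation in $x$ along $X=|\nabla\varphi|^{-2}\nabla\varphi$, so that $\varphi'=1$. Define maps $p,q:\Omega\to V$ by
\[
p_x(z)=-\tfrac12|\nabla\varphi(x)|\,|z-x|^2,\qquad q=p'.
\]
Explicitly,
\[
q_x(z)=\nu(x)\cdot(z-x)+\tfrac12k(x)|z-x|^2,\qquad k=-D^2\varphi(\nu,\nu)/|\nabla\varphi| .
\]
Taking $x$ as origin, we see that
\begin{equation}\label{eq:eval}
\ip qq=1,\qquad \ip w{p_x}=|\nabla\varphi(x)|\,w(x)\quad\text{for all }w\in V .
\end{equation}

\smallskip
\noindent\emph{Step 1: $q$ is locally a function of $\varphi$.}
For $\xi,\eta\perp\nu$, polarizing \eqref{eq:lcw} gives $\eta\cdot\partial_\xi\nu=D^2\varphi(\xi,\eta)/|\nabla\varphi|=k\,\xi\cdot\eta$. Hence $\partial_i\nu=k\,\partial_ix$ in local coordinates on a level set. Equality of mixed derivatives gives $\partial_jk\,\partial_ix=\partial_ik\,\partial_jx$. The vectors $\partial_ix$ are independent and there are $n-1\geq2$ of them, so $\partial_ik=0$. Therefore
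\[
\partial_iq=k\,\partial_ix\cdot(z-x)-\nu\cdot\partial_ix-k\,\partial_ix\cdot(z-x)=0 .
\]
Since $\varphi'=1$, the maps $q'$ and $q''$ are locally functions of $\varphi$ as well. In particular, an expression in $\varphi,q,q'$ whose derivative along $X$ vanishes is constant on $\Omega$.

\smallskip
\noindent\emph{Step 2: $q''+\kappa q=0$ for a constant $\kappa$.}
From $\ip qq=1$ we get $\ip{q'}q=0$. We also have $\ip qp=0$, because $q_x(x)=0$. Differentiating this twice and using $p'=q$, we obtain
\begin{equation}\label{eq:pair}
\ip{q'}p=-1,\qquad \ip{q''}p=0 .
\end{equation}
Fix $x$, and let $\Sigma$ be a neighbourhood of $x$ in its level set on which $q$ and $q''$ are constant. By \eqref{eq:eval}, the identities $\ip qp=\ip{q''}p=0$ say that the polynomials $q_x$ and $q''_x$ vanish on $\Sigma$. So the gradient of $q''_x$ at $x$ is $-\kappa(x)\nu(x)$ for some number $\kappa(x)$. Then $q''_x+\kappa(x)q_x$ has zero value and gradient at $x$, which makes it a multiple of $|z-x|^2$. It vanishes on $\Sigma$, so it is zero. Finally, $\kappa=-\ip{q''}q=\ip{q'}{q'}$, and hence $\kappa'=-2\kappa\ip q{q'}=0$. Thus $\kappa$ is constant.

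\smallskip
\noindent\emph{Step 3: the Wronskian.}
If $\ddot f+\kappa f=0$, then
\[
w=\dot f(\varphi)\,q-f(\varphi)\,q'
\]
satisfies $w'=0$, so it is a fixed element of $V$. By \eqref{eq:eval} and \eqref{eq:pair},
\[
|\nabla\varphi(x)|\,w(x)=\ip w{p_x}=f(\varphi(x)),
\]
that is, $w=w_f$ on $\Omega$. The formula for $\ip{w_f}{w_h}$ follows from $\ip qq=1$, $\ip q{q'}=0$ and $\ip{q'}{q'}=\kappa$.
\end{proof}

\section{Classification of Euclidean LCWs}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Translating $\Omega$ or adding a constant to $\varphi$ does not change $\kappa=\ip{q'}{q'}$. Multiplying $\varphi$ by $a>0$ preserves $q$ and divides $q'$ by $a$. We may therefore assume that $\kappa\in\{-1,0,1\}$.

\smallskip
\noindent\emph{Case 1: $\kappa=-1$.}
Lemma \ref{lem:main} with $f(t)=e^{\pm t}$ gives $w_\pm\in V$, positive on $\Omega$, with
\[
e^{2\varphi}=w_+/w_-,\qquad \ip{w_+}{w_+}=\ip{w_-}{w_-}=0 .
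\]
Each $w_\pm$ is a constant or a multiple of some $|x-x_\pm|^2$, and their quotient is not constant. If one of them is constant, then $\varphi=\pm\log|x-x_0|+b$. Otherwise $x_+\neq x_-$, and after a translation $x_\pm=\pm\sqrt s\,\gamma$. Then
\begin{equation}\label{eq:psi6}
\varphi-b=\frac12\log\frac{|x-\sqrt s\,\gamma|^2}{|x+\sqrt s\,\gamma|^2}=\sqrt s\,\psi_6 .
\end{equation}

\smallskip
\noindent\emph{Case 2: $\kappa=0$ or $\kappa=1$.}
Apply the lemma to the pair $(t,1)$ or $(\sin t,\cos t)$, respectively. We obtain $u,v\in V$ with
\[
\ip uu=1,\qquad\ip uv=0,\qquad\ip vv=\kappa,
\]
such that $\varphi=u/v$ with $v>0$, or $\varphi=\arg(v+iu)$ with $v+iu\neq0$, on $\Omega$.

Subtracting a constant $b$ from $\varphi$ replaces $u$ by $u-bv$ or by $u\cos b-v\sin b$. Some choice of $b$ makes $u$ affine. This is clear unless $\kappa=0$ and $v$ is affine; but then $v$ is a nonzero constant, and $\ip uv=0$ says that $u$ is affine already. After a translation we thus have
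\[
u=\gamma\cdot x,\qquad v=\tfrac\mu2|x|^2+\sigma\cdot x+c,
\]
where $|\gamma|=1$, $\gamma\cdot\sigma=0$ and $|\sigma|^2-2\mu c=\kappa$. Translations along $\sigma$ do not change $u$.

Suppose $\mu=0$. If $\kappa=0$, then $v=c$ and $\varphi=\psi_1/c$. If $\kappa=1$, then $|\sigma|=1$, a translation along $\sigma$ removes $c$, and $\varphi=\psi_3$.

Suppose $\mu\neq0$. A translation along $\sigma$ removes the linear term of $v$ and leaves $v=\frac\mu2(|x|^2-\kappa/\mu^2)$. If $\kappa=0$, then $\varphi=-\psi_4/\mu$. If $\kappa=1$, then $\varphi=-\psi_5/\mu$ up to an additive constant, with $s=\mu^{-2}$.

\smallskip
\noindent\emph{The fields and the converse.}
The formulas for $X$ are immediate for $\psi_1,\psi_2,\psi_3$. For $\psi_4,\psi_5,\psi_6$ put $u=-\gamma\cdot x$ and $v=\frac12(|x|^2-\kappa)$, with $\kappa=0,s,-s$ respectively. In all three cases
\[
\nabla\psi=\frac{Y}{v^2+\kappa u^2},\qquad Y=v\nabla u-u\nabla v=(\gamma\cdot x)x-v\gamma .
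\]
As $|Y|^2=v^2+u^2(|x|^2-2v)=v^2+\kappa u^2$, we get $X=Y$, as listed.

For each listed field, $DX$ is a scalar matrix plus a skew-symmetric one. This is the conformal Killing equation, and it implies $\xi\cdot DX\,\xi=\nu\cdot DX\,\nu$ for unit vectors $\xi\perp\nu$. Since $DX=|\nabla\psi|^{-2}(I-2\nu\otimes\nu)D^2\psi$, this equality is \eqref{eq:lcw}.
\end{proof}

\section{Orbits of the conformal group}\label{sec:orbits}

\begin{proof}[Proof of Theorem \ref{thm:three}]
An orthogonal map, a dilation and a constant factor bring the parameters in Theorem \ref{thm:six} to $\gamma=e_1$, $\sigma=e_2$, $s=1$. This gives existence in (b).

For a unit vector $\omega$, let $F_\omega(x)=\omega+2(x-\omega)/|x-\omega|^2$. These inversions satisfy
\[
|F_\gamma(x)|=\frac{|x+\gamma|}{|x-\gamma|},\qquad
\sigma\cdot F_\sigma(x)=\frac{|x|^2-1}{|x-\sigma|^2},\qquad
\gamma\cdot F_\sigma(x)=\frac{2\gamma\cdot x}{|x-\sigma|^2}.
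\]
Using the expression for $\psi_6$ in \eqref{eq:psi6}, we find
\[
\psi_4(x)=-2\psi_1(x/|x|^2),\qquad \psi_6=-\psi_2\circ F_\gamma,\qquad \psi_5=-\psi_3\circ F_\sigma .
\]
In each identity the centre of the inversion lies outside the domain of the left side. This gives existence in (a).

For uniqueness, attach to $\varphi$ the metric $g_\varphi=|\nabla\varphi|^2dx^2$. If $\varphi=a\,\psi\circ F+b$ with $F$ conformal, then $g_\varphi=a^2F^*g_\psi$. So the sign of the scalar curvature of $g_\varphi$ is an invariant of the orbit. The metric $g_{\psi_1}$ is flat. In spherical coordinates, and in cylindrical coordinates $(r,\theta,y)$ around $\{x_1=x_2=0\}$, the other two are
\[
g_{\psi_2}=(d\log|x|)^2+g_{S^{n-1}},\qquad
g_{\psi_3}=d\theta^2+\frac{dr^2+dy^2}{r^2}.
\]
Locally these are the products of a line with the unit sphere and with hyperbolic space. Their scalar curvatures are $(n-1)(n-2)$ and $-(n-1)(n-2)$, which proves (a).

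The same invariant separates the pairs $\{\psi_1,\psi_4\}$, $\{\psi_2,\psi_6\}$ and $\{\psi_3,\psi_5\}$. In each pair, the field $X$ is affine for the first member and not for the second. Similarities and the maps $\psi\mapsto a\psi+b$ preserve this property, which proves (b).
\end{proof}

\section{Orthogonal LCWs}\label{sec:orth}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
Put $g_j=|d\varphi_j|_g^2\,g$ and $X_j=\grad_{g_j}\varphi_j$. Both depend only on $d\varphi_j$ and the conformal class $[g]$. Since $X_j$ has unit length for $g_j$, it lies in the kernel of the $g_j$-Hessian of $\varphi_j$. So, as observed in \cite[Section 2]{DKSU}, condition \eqref{eq:lcw} for $g_j$ holds exactly when this Hessian vanishes, that is, when $X_j$ is a Killing field of $g_j$.

Orthogonality gives $X_j\varphi_k=\delta_{jk}$. The flow of $X_j$ therefore preserves $[g]$ and every $d\varphi_k$, and with them every $g_k$ and $X_k$. In particular $X_1,\dots,X_m$ are commuting Killing fields of $g_1$. Choose coordinates $y$ on the common level set of the $\varphi_j$ through the given point, and extend them to be constant along the flows. With $z_j=\varphi_j$ we obtain a chart in which $\partial_{z_j}=X_j$, so the coefficients of $g_1$ depend only on $y$. Moreover $g_1(X_1,X_1)=1$, and $X_j$ is orthogonal to all the other coordinate fields because they lie in $\ker d\varphi_j$. Hence $g_1$ has the form \eqref{eq:normal}.

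Conversely, let $g$ be the metric \eqref{eq:normal}, and set $f_1=1$ and $\varphi_j=z_j$. The gradients of the $\varphi_j$ are orthogonal, and $X_j=\partial_{z_j}$ is a Killing field of $g_j=g/f_j$. So each $z_j$ is an LCW.
\end{proof}

\end{document}
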